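# Ladder corrections and the plasmino contribution to the shear viscosity of a hot and dense Yukawa-Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shear viscosity $\eta$ of a massive Yukawa-Fermi gas at complete leading order $g^{-2}$, including the ladder diagrams omitted in the one-loop skeleton expansion. For light fermions, we prove that the ladders drop out and find $\eta$ in closed form. Assigning the particle width to both fermionic branches then changes $\eta$ by the fraction $\tanh(\mu/2T)$. At high temperature the ladders dominate, and $\eta$ grows as $T^8$, whereas the one-loop result grows as $T^5$. The relative one-loop effect of the second branch then decays at least as $T^{-3}$, even at fixed $\mu/T$. We determine the $\mu$ dependence of the $T^8$ law exactly. Its coefficient is obtained exactly at the decay threshold, and to about 7% for a large boson-to-fermion mass ratio.

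## 1. Introduction

The hydrodynamic description of heavy-ion collisions requires transport coefficients as functions of temperature $T$ and chemical potential $\mu$. At weak coupling they follow from kinetic theory or from the Green-Kubo formula. The two methods agree once the ladder diagrams with pinching poles are summed [1–3]. In models of fermions coupled to massive scalars, this sum is usually replaced by a single loop of dressed propagators [4–6]. In this approximation, Sadooghi and Taghinavaz [4] assigned different widths $\Gamma_\pm$ to the two branches of the fermion propagator, which they called particle and plasmino. They observed numerically that the distinction loses its effect on the viscosity as $T$ grows or $\mu$ decreases.

Particle masses, however, do not suppress the ladders. Each rung supplies a factor $g^2$, and each pair of pinching poles a factor $1/\Gamma\sim g^{-2}$. It is also known that nearly collinear $1\leftrightarrow2$ processes relax an anisotropy much more slowly than the widths suggest. Maris and Benin showed this for phonons [7]. For decaying neutrinos, Refs. [8, 9] found a rate proportional to $(m/T)^5$, up to a logarithm, using Boltzmann statistics and a separable ansatz. The neutrino equations with quantum statistics have recently been solved numerically [10].

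In the present work, we treat the Yukawa-Fermi gas with the full leading-order collision operator, with quantum statistics, and without an ansatz for the momentum dependence. We derive bounds on $\eta$ for all $T$ and $\mu$, and its asymptotic form for light fermions and for high temperature. This turns the observation of [4] into quantitative statements that hold beyond one loop. To our knowledge these results, collected in Sec. 4, are new.

## 2. The Method

We consider

$$\mathcal L=\bar\psi(i\gamma\cdot\partial-m_f)\psi+\tfrac12(\partial\phi)^2-\tfrac12m_b^2\phi^2+g\bar\psi\psi\phi ,\qquad m_b>2m_f>0 .$$

The limit $g\to0$ is always taken first, so the leading process is $\phi\leftrightarrow f\bar f$. We define

$$\beta=\frac1T,\quad \tau=\beta\mu,\quad v=\sqrt{1-\frac{4m_f^2}{m_b^2}},\quad r=\frac{1-v}{1+v},\quad E_*=\frac{m_b^2}{2m_f},\quad \Lambda=\beta E_* .$$

A remark on the second branch is needed. The term labeled "plasmino" in [4] has its pole at $p_0=-E$, with $E=(p^2+m_f^2)^{1/2}$. We take its width $\Gamma_-$ at this pole, whereas [4] evaluates both widths at $p_0=+E$. For fixed masses and $g\to0$, this branch describes the antifermion. The additional collective pole of the hard thermal loop propagator [11] requires $gT\gtrsim m_f$ and lies outside this expansion.

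The species $i=b,+,-$ have degeneracies $d_b=1$ and $d_\pm=2$, and distributions $n_b=(e^{\beta E}-1)^{-1}$ and $n_\pm=(e^{\beta E\mp\tau}+1)^{-1}$. We set $N_b=n_b(1+n_b)$, $N_\pm=n_\pm(1-n_\pm)$ and $\mathbf k\equiv\mathbf p_b=\mathbf p_++\mathbf p_-$.

Let $\mathbf n$ be the decay direction in the boson rest frame, and $z=\mathbf n\cdot\hat{\mathbf k}$. The fermion energies and their momentum transverse to $\mathbf k$ are

$$E_\pm=\tfrac12(E_b\pm vkz),\qquad p_\perp=\tfrac12m_bv\sqrt{1-z^2}.\tag{1}$$

For a fermion of energy $E=m_f\cosh y$, the energy $E'$ of its partner lies between $E_{\min}$ and $E_{\max}$, where

$$E_{\max,\min}=(E_*-m_f)\cosh y\pm vE_*\sinh y,\qquad k^2p_\perp^2=m_f^2(E'-E_{\min})(E_{\max}-E').\tag{2}$$

Equivalently $E_{\min}=m_f\cosh(y+\ln r)$, which gives

$$E_{\min}\le rE+E_*e^{-y}.\tag{3}$$

Our starting point is the standard result that the leading-order ladder sum equals the linearized Boltzmann equation for the leading on-shell processes [1–3]. We use its variational form [12]. The shear perturbations are the tensors

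$$\chi_i=a_i(E)\,p\,I(\hat{\mathbf p}),\qquad I(\hat{\mathbf p})=\hat{\mathbf p}\hat{\mathbf p}-\tfrac13\mathbb 1,\qquad |I|^2=\tfrac23,$$

with arbitrary functions $a_i$. Then

$$\eta=\frac{\beta}{10}\sup_\chi\frac{S[\chi]^2}{Q[\chi]},\qquad S[\chi]=\sum_i\int dE\,\sigma_ia_i,\qquad \sigma_i=\frac{d_i}{3\pi^2}p^4N_i .\tag{4}$$

The spin-summed squared matrix element is $2g^2m_b^2v^2$. Integrating over the angles in the collision integral gives

$$Q[\chi]=G\int dE_+dE_-\,W|D|^2,\qquad D=\chi_b-\chi_+-\chi_-,\qquad G=\frac{g^2m_b^2v^2}{16\pi^3},\tag{5}$$

$$W=n_b(1-n_+)(1-n_-)=\frac{1}{4\sinh\frac{\beta E_b}2\left[\cosh\frac{\beta E_b}2+\cosh\left(\frac{\beta(E_+-E_-)}2-\tau\right)\right]}.\tag{6}$$

The rungs correspond to the cross terms in $|D|^2$. Dropping them defines a form $Q_1$, for which (4) gives the one-loop viscosity

$$\eta_1=\frac{\beta}{60\pi^2}\sum_id_i\int dp\,\frac{p^6N_i}{E^2\Gamma_i},\tag{7}$$

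$$\Gamma_b=\frac{g^2m_b^2v^2}{16\pi kE_b}\int dE_+(1-n_+-n_-),\qquad
\Gamma_\pm=\frac{g^2m_b^2v^2}{32\pi pE}\int_{E_{\min}}^{E_{\max}}dE'\,[n_b(E+E')+n_\mp(E')].\tag{8}$$

These are the known on-shell widths [4, 5, 13], and $\Gamma_-(\mu)=\Gamma_+(-\mu)$. Equation (7) is the $1/\Gamma$ term of [4], apart from constant normalization factors and the $\mu$ dependence of $N_\pm$.

We measure the importance of distinguishing the two branches by

$$\Delta=\eta_1[\Gamma_-\to\Gamma_+]-\eta_1,\qquad \delta=1-\eta_{\rm sym}/\eta .\tag{9}$$

The first is the quantity introduced in [4], now formed with the pole widths. In the second, $\eta_{\rm sym}$ is (4) restricted to $a_+=a_-$. Thus $\delta$ is the relative error made by treating both branches alike in the full ladder sum.

We will repeatedly use two inequalities for a single collision. The tensor $D$ is the traceless part of

$$\mathcal D=a_bk\,\hat{\mathbf k}\hat{\mathbf k}-a_+p_+\hat{\mathbf p}_+\hat{\mathbf p}_+-a_-p_-\hat{\mathbf p}_-\hat{\mathbf p}_- .$$

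The momenta are coplanar, so $\mathcal D$ has rank at most two. Hence $(\operatorname{tr}\mathcal D)^2\le2|\mathcal D|^2$ and $3|D|^2\ge|\mathcal D|^2$. Let $(i,j,l)$ be a permutation of the species, and let $\mathbf e$ be a unit vector in the decay plane orthogonal to $\mathbf p_l$. Momentum conservation gives

$$|\mathcal D|\ge|\mathcal D\mathbf e|=\frac{kp_\perp}{p_l}\,|a_i\hat{\mathbf p}_i-a_j\hat{\mathbf p}_j| .$$

The last factor is at least $|a_i|\sin\theta_{ij}=|a_i|kp_\perp/(p_ip_j)$. It is also at least $|a_i-a_j|\cos(\theta_{ij}/2)$. Therefore, for all $i$ and $j$,

$$3|D|^2\ge\frac{k^2p_\perp^4}{p_+^2p_-^2}\,a_i^2,\tag{10}$$

$$6|D|^2\ge p_\perp^2(a_i-a_j)^2\qquad\text{if }\mathbf p_+\cdot\mathbf p_-\ge0.\tag{11}$$

In (11) we used that no angle is then obtuse and that $p_l\le k$.

## 3. Analytical Results

Below, $C$ denotes positive constants that depend neither on $\chi$ nor on the parameter being sent to its limit.

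### 3.1 Bounds for arbitrary temperature and chemical potential

Let $s=\sin\alpha=k/E_b$, and let $\langle\cdot\rangle$ be the average over $\mathbf n$. Using (1), we rewrite (5) as

$$Q=\frac{g^2m_b^3v^3T}{64\pi^3\cosh^2(\tau/2)}\,\mathcal E_T,\qquad \mathcal E_T[\chi]=\int_0^{\pi/2}d\alpha\,\tan^2\alpha\,\langle h|D|^2\rangle,\tag{12}$$

where $h=4\beta E_bW\cosh^2(\tau/2)$. By (6), $h\le\cosh^2(\tau/2)$.

For the trial function $a_i=p/E$, the tensor $-\mathcal D$ is $E_+E_-/E_b$ times the tensor square of the difference of the fermion velocities. Explicitly,

$$\mathcal D=-m_bv^2\cos\alpha\,\frac{\mathbf b\mathbf b}{1-v^2s^2z^2},\qquad \mathbf b=\mathbf n_\perp+z\cos\alpha\,\hat{\mathbf k},\qquad \mathbf b^2=1-s^2z^2.\tag{13}$$

Thus $|D|^2\le\frac23m_b^2v^4\cos^2\alpha$, and $Q\le g^2m_b^5v^7T/(384\pi^2)$ for this trial function. Moreover, $Q\le3Q_1$ for every $\chi$. We obtain

$$\eta\ge\max\left\{\frac{\eta_1}3,\ \frac{768\pi^2}{5}\frac{\tilde w^2}{g^2m_b^5v^7}\right\},\qquad \tilde w=\frac{\beta}{6\pi^2}\sum_id_i\int dp\,\frac{p^6N_i}{E^2}.\tag{14}$$

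For an upper bound, note that $C^{-1}e^{-\beta E_b}\le W\le Ce^{-\beta E_b}$ at fixed $T$, $\mu$ and $m_b$. We insert (10) into (5). For the boson we integrate over $z$. For a fermion we keep only

$$0\le E'-E_{\min}\le t\equiv\min\{T,\tfrac12(E_{\max}-E_{\min})\},$$

where (2) gives $k^2p_\perp^2\ge\frac12vm_b^2\,p\,(E'-E_{\min})$. This yields

$$\int dE\,\Theta_ia_i^2\le CQ[\chi],\qquad \Theta_b=\frac{k^3e^{-\beta E}}{E^4},\qquad \Theta_\pm=\frac{t^3e^{-\beta(E+E_{\min})}}{(E+E_{\min}+T)^4},\tag{15}$$

with $C$ bounded as $m_f\to0$. By (3),

$$\frac{\sigma_\pm^2}{\Theta_\pm}\le C\,\frac{p^8}{t^3}\,(E+E_*+T)^4\exp\left[-(1-r)\beta E+\Lambda e^{-y}\right].\tag{16}$$

This is integrable, as is $\sigma_b^2/\Theta_b$. The Cauchy-Schwarz inequality in (4) then shows that $\eta<\infty$.

### 3.2 Light fermions

Let $m_f\to0$ at fixed $m_b$, $T$ and $\mu$, so that $\Lambda\to\infty$. We call a fermion *slow* if $E\le2m_f$, and write $\chi^s$ for the restriction of $\chi$ to slow fermions of both branches.

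All other fermions have $t=T$ and $e^{-y}\le2-\sqrt3<0.3$. Hence (15) and (16) give

$$|S[\chi]-S[\chi^s]|^2\le Ce^{0.3\Lambda}Q[\chi].\tag{17}$$

The same bound holds with $Q_1$, since $Q\le3Q_1$.

Let $\Omega_\pm$ be the set of collisions in which the fermion of branch $\pm$ is slow. For small $m_f$, Eq. (2) places its partner in $[E_*/4,4E_*]$ and the boson in $[E_*/4,5E_*]$. The sets $\Omega_\pm$ are therefore disjoint, and $Q[\chi^s]=Q_1[\chi^s]$. We now show that the perturbations of the two fast particles cannot compensate that of the slow one.

For $m_b\le E\le4E_*$, Eq. (3) gives $E_{\min}\le C$. So (15) implies

$$\int_{m_b}^{4E_*}dE\,E^{-6}e^{-\beta E}|\chi_\pm|^2\le CQ.\tag{18}$$

Next, average $|\chi_b|^2\le3(|D|^2+|\chi_+|^2+|\chi_-|^2)$ over $E_b/3\le E_+\le2E_b/3$. In this range $e^{-\beta E_b}\le e^{-3\beta E_\pm/2}$, so (5) and (18) give

$$\int_{E_*/4}^{5E_*}dE\,e^{-\beta E}|\chi_b|^2\le CQ.\tag{19}$$

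Finally, average $|\chi_-|^2\le3(|D|^2+|\chi_b|^2+|\chi_+|^2)$ over $m_b\le E_+\le2m_b$, which is kinematically allowed for $E_-\in[E_*/4,4E_*]$. With (18) and (19), and likewise for the other branch,

$$\int_{E_*/4}^{4E_*}dE\,e^{-\beta E}|\chi_\mp|^2\le CQ.\tag{20}$$

The slow energy covers an interval of length $m_f$. Equations (19) and (20) thus give

$$G\int_{\Omega_\pm}dE_+dE_-\,W|\chi_b-\chi_\mp|^2\le Cm_fQ .$$

The triangle inequality applied to $\chi_\pm=(\chi_b-\chi_\mp)-D$ now yields

$$Q_1[\chi^s]\le(1+C\sqrt{m_f})\,Q[\chi].\tag{21}$$

It remains to evaluate the slow part of (7). The distributions in (8) may be replaced by exponentials, with a uniformly vanishing relative error:

$$\Gamma_\pm\simeq\frac{g^2m_b^2v^2T}{16\pi pE}\,(e^{-\beta E}+e^{\mp\tau})\,e^{-(\Lambda-\beta m_f)\cosh y}\sinh(v\Lambda\sinh y).$$

We set $y=x/\Lambda$. On the slow range $v\sinh y-(\cosh y-1)\ge y/C$, which justifies dominated convergence. Using $N_\pm\to1/[4\cosh^2(\tau/2)]$ and $\int_0^\infty x^7dx/\sinh x=17\pi^8/16$, the two branches contribute

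$$\eta_{1,\pm}\simeq\frac{17\pi^7}{120}\,\frac{m_f^7\,\Lambda^{-8}e^{\Lambda}}{g^2m_b^2T^2\cosh^2(\tau/2)}\,\frac1{1+e^{\mp\tau}}.\tag{22}$$

This dominates the remainder (17). Equation (21) bounds $\eta$ from above, and trial functions supported on slow fermions bound it from below. Both bounds tend to $\eta_{1,+}+\eta_{1,-}$ in ratio, so $\eta/\eta_1\to1$.

The same argument applies under the constraint $a_+=a_-$. The last factors in (22) add up to 1 for $\eta$, and to $2/(1+e^{-\tau})$ when $\Gamma_-\to\Gamma_+$. For $\eta_{\rm sym}$, sources and widths are added before maximizing, which gives $4/(2+e^{\tau}+e^{-\tau})$. Hence

$$\Delta/\eta\to\tanh(\tau/2),\qquad \delta\to\tanh^2(\tau/2).\tag{23}$$

### 3.3 High temperature

Now let $T\to\infty$ at fixed masses, with $\tau$ bounded. By (6),

$$C^{-1}e^{-\beta E_b}\le h\le C,\qquad h\to1\ \text{ uniformly for bounded }E_b.\tag{24}$$

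Let $\mathcal E$ denote $\mathcal E_T$ with $h=1$. Let $\mathcal K$ be the class of $\chi$ with $\mathcal E[\chi]<\infty$ for which the root mean square (rms) of $a_\pm-1$ over $[E,2E]$ tends to zero as $E\to\infty$. We will show that the viscosity is governed by

$$\mathcal E_*=\inf_{\chi\in\mathcal K}\mathcal E[\chi],\tag{25}$$

which depends on neither $T$ nor $\mu$. Section 3.4 shows that $0<\mathcal E_*<\infty$. Since $\mathcal E$ is convex and symmetric under exchange of the branches, the infimum is unchanged by imposing $a_+=a_-$.

We first prove that all $a_i$ are close to one common constant at thermal energies. Choose $\lambda>1$ so close to 1 that

$$\lambda^4<1/r,\qquad 2/\lambda-1>r,\qquad \kappa\equiv\tfrac12(\lambda+\lambda^{-2})<1,$$

and define shells $B_j=[\lambda^j,\lambda^{j+1})$. Consider the rectangles $(E_+,E_-)\in B_j\times B_l$ with $|j-l|\le3$, and $(E_b,E_+)\in2B_j\times B_j$. For $j$ above a fixed $j_0$, Eq. (1) shows that they are kinematically allowed and that $|z|$ stays away from 1. So $p_\perp\ge1/C$ there, and the opening angle is acute.

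Each rectangle has area of order $\lambda^{2j}$, and the measure in $\mathcal E_T$ is proportional to $h\,dE_+dE_-/E_b$. By (11) and (24), the rms of $a_+-a_-$, respectively $a_b-a_+$, over the rectangle is at most

$$C\lambda^{-j/2}\,e^{\beta E_b^{\max}/2}\,\mathcal E_T^{1/2}.\tag{26}$$

Let $B_J$ contain $T$, and let $\bar a$ be the mean of $a_+$ over $B_J$. By Jensen's inequality, (26) bounds the rms of $a_--\bar a$ on $B_J$. The triangle inequality carries this bound to the other shells.

- For $j\le J+2$ we use neighboring shells. The exponential in (26) is bounded there.
- For $j>J+2$ we compare $B_j$ with the shell $B_{j-3}$ of the other branch. Then $E_b^{\max}/2=\kappa\lambda^j$.
- For bosons we use the rectangles $2B_j\times B_j$.

Summing the geometric series, we find on each shell with lower end $E$

$$\operatorname{rms}(a_i-\bar a)\le C\,(E^{-1/2}+T^{-1/2})\,e^{\kappa\beta E}\,\mathcal E_T^{1/2}.\tag{27}$$

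On any fixed bounded energy range, the derivation of (15) together with (24) gives

$$\int dE\,p^3a_i^2\le C\mathcal E_T .\tag{28}$$

Comparing (27) and (28) on one fixed shell gives $|\bar a|\le C\mathcal E_T^{1/2}$.

The sources obey $\sigma_i\le Cp^4(1+T/E)^2e^{-\beta E}$. Their total weight is $\sum_i\int\sigma_i\,dE\simeq2Tw$, where

$$w=\frac{\pi^2T^4}{5}+\frac{2\mu^2T^2}{3}+\frac{\mu^4}{3\pi^2}\tag{29}$$

is the enthalpy density of the massless gas. Because $\kappa<1$, Eqs. (27) and (28) imply, uniformly in $\chi$,

$$\frac{S[\chi]}{2Tw}=\bar a+o(1)\,\mathcal E_T[\chi]^{1/2}.\tag{30}$$

For a fixed $\chi\in\mathcal K$ we have $\bar a\to1$, and $\mathcal E_T\to\mathcal E$ by dominated convergence. Therefore $\liminf\,\sup_\chi\bar a^2/\mathcal E_T\ge1/\mathcal E_*$, also under the constraint $a_+=a_-$.

Conversely, take any $T_n\to\infty$ and $\chi_n$ with $\mathcal E_{T_n}[\chi_n]=1$. Along a subsequence, $\bar a_n$ tends to a number $A$. By (28), we may also assume that $\chi_n$ converges weakly in $L^2$ on bounded momentum ranges to some $\chi$. Weak lower semicontinuity and (24) give $\mathcal E[\chi]\le1$. The limit of (27) gives $\operatorname{rms}(a_\pm-A)\le CE^{-1/2}$. So either $A=0$ or $\chi/A\in\mathcal K$, and in both cases $A^2\le1/\mathcal E_*$.

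Combining these bounds with (4), (12) and (30), we arrive at

$$\eta\simeq\eta_{\rm sym}\simeq\frac{128\pi^3}{5}\,\frac{w^2\cosh^2(\tau/2)}{g^2m_b^3v^3\,\mathcal E_*}.\tag{31}$$

To compare with one loop, let $M_i(E)$ be the integral of $W$ over the remaining energy at fixed $E_i=E$. Then

$$\eta_1=\frac{3\beta}{20G}\sum_i\int dE\,\frac{\sigma_i^2}{p^2M_i}.$$

Choose a small $\epsilon<1-r$. Equations (3) and (24) give

$$C^{-1}T\,(p/E)\,e^{-(1+r+\epsilon)\beta E}\le M_i\le CT,$$

where the lower bound for fermions uses only $E'\le E_{\min}+\epsilon p$. Hence $C^{-1}T^5\le\eta_1\le CT^5$. Since $N_-\le e^{2|\tau|}N_+$, we also have $|\Delta|\le CT^5$.

### 3.4 The coefficient of the high-temperature law

We define $c(v)$ by

$$\mathcal E_*=\frac{m_b^2v^4}{45}\,K\,c(v),\qquad K=\frac{6(16-\pi^2)}{\pi},\tag{32}$$

and use units $m_b=2$ in this subsection. The boson four-velocity $u$ lies on the unit hyperboloid $H^3$, with volume element $du$ and $u^0=1/\cos\alpha$. The fermion four-momenta are $u\pm vn$, and $\mathcal E=\int du\,\langle|D|^2\rangle/(4\pi u^0)$.

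**Lower bound.** Take $\chi\in\mathcal K$ with $\chi_+=\chi_-\equiv\chi_f$. For each Cartesian component define

$$F(u)=\int\frac{d^3p}{E}\,(1-u\cdot p)\,\theta(1-u\cdot p)\,\chi_f(\mathbf p).$$

Let $\mathcal H$ denote the traceless Hessian on $H^3$. The Hessian of $u\cdot p$ is a pure trace, so only the delta function from the second derivative of the kernel survives:

$$\mathcal H_{ab}F=4\pi v^3\left\langle(n_an_b-\tfrac13\delta_{ab})\,\chi_f(u+vn)\right\rangle .$$

The average on the right is $-\frac12$ times the quadrupole moment of $D$ on the decay sphere. Bessel's inequality gives

$$\langle|D|^2\rangle\ge\frac{15}2\left|\left\langle(n_an_b-\tfrac13\delta_{ab})D\right\rangle\right|^2=\frac{15}{8\pi^2v^6}\,|\mathcal HF|^2 .\tag{33}$$

By rotational symmetry we can write

$$F=\frac{4\pi}{15}v^5\nu(v)\,u^0R(\alpha)\,I(\hat{\mathbf k}),\qquad \nu(v)=5\int_0^1\frac{x^4\,dx}{\sqrt{1-v^2+v^2x^2}} .\tag{34}$$

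With this normalization $R\to1$ as $\alpha\to\pi/2$. To see this, evaluate $F$ in the rest frame of $u$, marked by primes. As $u^0\to\infty$, we have $\hat{\mathbf p}\to\hat{\mathbf k}$ and $p/u^0\to E'+p_z'$. The variable $E/u^0$ has a bounded density in a compact subinterval of $(0,\infty)$, so $a_f$ may be replaced by 1. Thus $F/u^0\to I\int_{p'<v}d^3p'\,(1-E')=\frac{4\pi}{15}v^5\nu I$.

Multiplying the metric of $H^3$ by $\cos^2\alpha$ gives the unit hemisphere $d\alpha^2+s^2d\Omega^2$. We use the conformal covariance of the traceless Hessian [14]: if two metrics of constant curvature differ by a factor $\omega^2$, then $\tilde{\mathcal H}_{ab}(\omega f)=\omega\mathcal H_{ab}f$. The Bose weight $1/u^0$ exactly cancels the remaining conformal factors, so that

$$\int_{H^3}\frac{du}{u^0}\,|\mathcal H(u^0\varphi)|^2=\int_{S^3_+}|\tilde{\mathcal H}\varphi|^2 .\tag{35}$$

For $\varphi=R\,Y$, with $Y$ a normalized spherical harmonic of degree two, the right side is

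$$K[R]=\int_0^{\pi/2}d\alpha\,s^2\left\{\frac23\Big(R''-\cot\alpha\,R'+\frac{3R}{s^2}\Big)^2+12\Big[\Big(\frac Rs\Big)'\Big]^2+\frac{12R^2}{s^4}\right\}.$$

Equations (33)–(35) give $\mathcal E\ge\frac4{45}v^4\nu^2K[R]$.

We now minimize $K[R]$ subject to $R(\pi/2)=1$. On the sphere, $\nabla^b\tilde{\mathcal H}_{ab}\varphi=\frac23\nabla_a(\nabla^2+3)\varphi$. The Euler equation is therefore $\nabla^2(\nabla^2+3)\varphi=0$, and the natural boundary condition is $R''+3R=0$ at $\pi/2$. Direct differentiation shows that

$$U_1=\frac{s(2+\cos^2\alpha)-3\alpha\cos\alpha}{2s^3},\qquad U_2=\frac{2\,[3\alpha-s(3+2s^2)\cos\alpha]}{3\pi s^3}$$

are regular at $\alpha=0$ and satisfy $\nabla^2(U_1Y)=0$ and $(\nabla^2+3)(U_2Y)=0$. At $\pi/2$,

$$(U_1,U_1',U_1'')=\left(1,\tfrac{3\pi}4,6\right),\qquad (U_2,U_2',U_2'')=\left(1,\tfrac{16}{3\pi},3\right).$$

Hence $R_*=3U_2-2U_1$ satisfies both boundary conditions.

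By (28), $F$ has locally square-integrable second derivatives. Finiteness of $K[R]$ extends this property of $\varphi$ to the equator. We may thus integrate by parts twice in the bilinear form associated with $K$:

$$K[R_*,R]=\left[(6R_*'+4U_1')\,R\right]_{\alpha=\pi/2}=\Big(\frac{96}\pi-6\pi\Big)R(\pi/2).$$

It follows that $K[R_*]=K$ and $K[R]=K+K[R-R_*]\ge K$. This proves $c\ge\nu^2$.

**Upper bound.** We keep $a_\pm=p/E$, but now choose $\chi_b=\langle\chi_++\chi_-\rangle$. This subtracts the mean over $\mathbf n$ from the traceless part of (13). Together with the lower bound, we get

$$1\le\nu^2(v)\le c(v)\le c_+(v)\equiv\frac{30}K\int_0^{\pi/2}d\alpha\,s^2(Z_1-Z_2^2),\tag{36}$$

$$Z_1=\int_0^1dz\left(\frac{1-s^2z^2}{1-v^2s^2z^2}\right)^2,\qquad Z_2=\int_0^1dz\,\frac{z^2\cos^2\alpha-\frac12(1-z^2)}{1-v^2s^2z^2}.$$

Since $Z_1\le1$, we have $c_+\le15\pi/(2K)<2.02$ for every mass ratio.

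For $v\to1$, we find $\nu\to5/4$, $Z_1\to1$ and $Z_2\to-\frac12+\frac32L\cot^2\alpha$, where $L=s^{-1}\operatorname{artanh}s-1$. The integrals needed are

$$\int_0^{\pi/2}L\cos^2\alpha\,d\alpha=\frac{\pi^2-3\pi}4,\qquad \int_0^{\pi/2}\frac{L^2\cos^4\alpha}{s^2}\,d\alpha=\frac{\pi^3}8+\frac{\pi^2}6-\frac{7\pi}4 .$$

They follow by setting $s=\tanh x$ and integrating by parts, using $\int_0^\infty x\,dx/\sinh x=\pi^2/4$ and $\int_0^\infty x^2dx/\cosh x=\pi^3/8$. The bounds (36) therefore tend to

$$\nu^2(1)=\frac{25}{16}\approx1.56,\qquad c_+(1)=\frac{15\pi^2(32-3\pi^2)}{32(16-\pi^2)}\approx1.80 .\tag{37}$$

**Threshold.** The lower bound becomes exact for $v\to0$. Put $f=u^0R_*I$, $\chi_\pm(p)=m_ff(p/m_f)$ and $\chi_b=\langle\chi_++\chi_-\rangle$. The fermion four-velocities lie on a geodesic through $u$ at distances $\pm\rho$, with $\tanh\rho=v$. Along this geodesic,

$$f(\rho)+f(-\rho)-2f(0)\cosh\rho=\int_{-\rho}^{\rho}dx\,\sinh(\rho-|x|)\,(f''-f).$$

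Here $f''-f=n^an^b\mathcal H_{ab}f+\Psi$, where $n$ is the unit tangent and $\Psi=\frac13\nabla^2f-f$ obeys $2\nabla_a\Psi=\nabla^b\mathcal H_{ab}f$. Because $R_*I$ is smooth on the closed hemisphere, $\mathcal Hf$, $\nabla\mathcal Hf$ and $\nabla\Psi$ are all $O(1/u^0)$. Terms independent of $\mathbf n$ cancel in $D$, leaving

$$D=-v^2n^an^b\mathcal H_{ab}f+O(v^3/u^0).$$

By (35), $\mathcal E=\frac4{45}v^4K\,[1+O(v)]$. Hence $c(v)=1+O(v)$.

## 4. Explicit Results

For light fermions, that is, $m_f\to0$ at fixed $T$, $\mu$ and $m_b$, Eq. (22) gives the complete leading-order viscosity

$$\boxed{\ \eta\simeq\frac{544\pi^7}{15}\,\frac{m_f^{15}\,T^6}{g^2m_b^{18}}\,\frac{e^{m_b^2/(2m_fT)}}{\cosh^2(\mu/2T)}\ }\tag{38}$$

It is dominated by fermions almost at rest, which can annihilate only with rare partners of energy near $m_b^2/2m_f$. It decreases with $T$ and with $|\mu|$, which are the trends found numerically for the fermionic viscosity in [4]. It also shows that the coefficient of $g^{-2}$ has no finite chiral limit.

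For $T\to\infty$ at fixed masses and bounded $\mu/T$, Eqs. (31) and (32) give

$$\boxed{\ \eta\simeq\frac{192\pi^4}{(16-\pi^2)\,c(v)}\,\frac{\cosh^2(\mu/2T)}{g^2m_b^5v^7}\left(\frac{\pi^2T^4}{5}+\frac{2\mu^2T^2}{3}+\frac{\mu^4}{3\pi^2}\right)^2\ }\tag{39}$$

The number $c(v)$ depends only on $m_b/m_f$. It lies between 1 and 2.02, obeys the sharper bounds (36), and tends to 1 at threshold. For large $m_b/m_f$ and $\mu=0$, Eq. (37) places the high-temperature limit of $g^2m_b^5\eta/T^8$ between $6.5\times10^3$ and $7.7\times10^3$.

The one-loop approximation thus misses a factor of order $(T/m_b)^3$. Since (14) holds at every temperature, $\eta$ is at least of order $T^8/(g^2m_b^5)$ as soon as $T\gtrsim m_b$. The law (39) also differs from the behavior $T^9/\ln T$ that the rate of [8, 9] would suggest. The reason is the Bose factor $T/E_b$. The stress is carried by thermal particles, but it is dissipated by decays of bosons with $k\sim m_b$, which are not collinear.

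Our main result on the two fermionic branches follows from (23), (31) and the estimates at the end of Sec. 3.3:

| Limit | $\eta/\eta_1$ | $\Delta/\eta$ | $\delta$ |
|---|---|---|---|
| $m_f\to0$, fixed $T,\mu,m_b$ | $\to1$ | $\to\tanh(\mu/2T)$ | $\to\tanh^2(\mu/2T)$ |
| $T\to\infty$, fixed masses, bounded $\mu/T$ | of order $T^3$ | $O(T^{-3})$ | $\to0$ |

The first row gives an exact form to the statement that the effect fades with increasing $T$ or decreasing $\mu$. The second row shows that at sufficiently high temperature it disappears even when $\mu/T$ is not small.

## 5. Concluding remarks

We have analyzed the shear viscosity of the massive Yukawa-Fermi gas at complete order $g^{-2}$. The one-loop expression, with both widths taken at their poles, becomes exact for light fermions and fails by three powers of the temperature in the hot gas. In both limits we determined the effect of distinguishing the two fermionic branches. Away from threshold, $c(v)$ is defined by the variational problem (25) and enclosed by (36), but we have not found it in closed form.

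All results refer to the limit in which $g\to0$ is taken first. At fixed coupling, $2\leftrightarrow2$ scattering eventually competes with the slow relaxation found here. A rough comparison of rates suggests that (39) requires $g^2\ll(m_b/T)^5$, and that (38) requires $g^2$ to be exponentially small in $\Lambda$. We therefore do not expect these limits to be quantitatively accurate at the value $g=0.5$ used in [4]. There, binary scattering and thermal masses would have to be added to (5).
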